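# Uniform stability and two-sided pollution estimates for HDG discretizations of the Helmholtz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hybridizable discontinuous Galerkin (HDG) method of degree $p$ for the Helmholtz impedance problem on a convex polygon or polyhedron, with quasi-uniform meshes. Chen, Lu and Xu obtained the stability constant $1+\kappa^3h^2/p^2$ and the pollution term $\kappa^3h^2/p^2$. We prove that, for each $p$, the stability constant is bounded independently of both $\kappa$ and $h$. With no resolution condition, we reduce the pollution term to $\kappa(\kappa h)^{2p}$ for their stabilization and to $\kappa(\kappa h)^{2p+1}$ for upwind stabilization. We prove matching lower bounds on every such mesh. We also show that there is no pollution if $\kappa h/p\le 1/5$ and $p\ge1+\ln\kappa$, without refinement at corners or edges.

## 1. Introduction

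### 1.1 The method

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded convex polygon or polyhedron with boundary $\Gamma$, and let $\kappa\ge1$. As in [5], we consider

$$
i\kappa q+\nabla u=0,\qquad i\kappa u+\operatorname{div}q=f\quad\text{in }\Omega,\qquad u-q\cdot n=g\quad\text{on }\Gamma. \tag{1.1}
$$

Equivalently, $-\Delta u-\kappa^2u=i\kappa f$ and $\partial_nu+i\kappa u=i\kappa g$. We write $\|\cdot\|_G$ for the $L^2(G)$ norm and omit $G=\Omega$. It is known [8, 16] that the unique solution satisfies

$$
\|u\|+\|q\|\le C(\Omega)\,(\|f\|+\|g\|_\Gamma). \tag{1.2}
$$

Let $\mathcal T_h$ be a conforming, shape-regular, quasi-uniform simplicial mesh with maximal diameter $h$. Let $X$ be the space of triples $V=(w,r,\mu)$, where the scalar $w$ and the vector field $r$ are piecewise $H^1$, and $\mu$ is a single-valued $L^2$ function on the faces. The subspace $X_h$ consists of triples of piecewise polynomials of degree at most $p\ge1$.

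The pairings $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ are the $L^2$ products summed over the elements $T$ and their boundaries $\partial T$. They are conjugate-linear in the second argument. For a constant $\tau>0$, define

$$
\begin{aligned}
B((u,q,\hat u),V)={}&(i\kappa q,r)-(u,\operatorname{div}r)+\langle\hat u,r\cdot n\rangle+(i\kappa u,w)-(q,\nabla w)\\
&+\langle q\cdot n+\tau(u-\hat u),w-\mu\rangle+\langle\hat u,\mu\rangle_\Gamma .
\end{aligned}\tag{1.3}
$$

The HDG solution $U_h=(u_h,q_h,\hat u_h)\in X_h$ is defined by

$$
B(U_h,V)=(f,w)+\langle g,\mu\rangle_\Gamma\qquad\text{for all }V\in X_h. \tag{1.4}
$$

For $\tau=p/(\kappa h)$ this is the scheme of [5]. For $\tau=1$ it is the upwind scheme. Throughout,

$$\ell=h/p,\qquad \varepsilon=\kappa h/p .$$

### 1.2 Previous results

For $\tau=1/\varepsilon$, Chen, Lu and Xu [5] proved

$$
\|u_h\|+\|q_h\|\le C(1+\kappa\varepsilon^2)\|f\|+C(1+\kappa\varepsilon^2)^{1/2}\|g\|_\Gamma .
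$$

For data of unit size in the normalization (1.1), their error bounds are

$$
\|u-u_h\|\le C\kappa\varepsilon^2,\qquad \|q-q_h\|\le C(\varepsilon+\kappa\varepsilon^2).
$$

Cui and Zhang [7] proved stability on star-shaped domains with a constant containing powers of $\kappa$ and $h^{-1}$. Yue [20] removed the dependence on $h$, for shape-regular meshes. His argument is by compactness and is uniform only for $\kappa$ in compact intervals.

Zhu and Wu [21] treated $p=1$ with a non-dissipative parameter of unit size (imaginary $\tau$ in our normalization). For smooth solutions they proved the error bound $(\kappa h)^2+\kappa(\kappa h)^3$ when $\kappa^3h^2$ is small. They remark that this condition can be dropped for $p=1$ in the dissipative case. For general $p$ they announce the bound $(\kappa h)^{p+1}+\kappa(\kappa h)^{2p+1}$, provided $\kappa(\kappa h)^{2p}$ is small. That condition excludes the regime where the pollution term stays at a fixed tolerance as $\kappa\to\infty$.

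For conforming elements on smooth domains, the pollution term $\kappa(\kappa h)^{2p}$ is due to Du and Wu [9] and Galkowski and Spence [12], under the assumption that it is small. Pollution-free $hp$ results for the impedance problem assume an analytic boundary, or a polygon with geometric corner refinement [10, 17]. Recent results with perfectly matched layers allow Gevrey boundaries [11] or the corners of a Cartesian layer [15, 22]. Corner singularities in two dimensions are studied in [4].

### 1.3 New results

Fix $\Lambda\ge1$. We call $\tau$ *admissible* if

$$
\Lambda^{-1}\min\{1,\varepsilon^{-1}\}\le\tau\le\Lambda\max\{1,\varepsilon^{-1}\}.
$$

Both $\tau=1/\varepsilon$ and $\tau=1$ are always admissible. The constants $C$, and those implied by $\lesssim$ and $\asymp$, depend only on $\Omega$, $\Lambda$, and the shape-regularity and quasi-uniformity constants. A subscript $p$ allows dependence on $p$. Put

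$$
t=\tau+\tau^{-1},\qquad \sigma=t\kappa\varepsilon^{2p+1},\qquad \gamma=\tau\varepsilon^3+\tau^{-1}\varepsilon,\qquad \eta^2=\gamma+\min\{\kappa\gamma,\,9^p\sigma\}.
$$

For $\varepsilon\le1$, the two standard choices give:

| $\tau$ | $\sigma\asymp$ | $\eta^2\lesssim$ |
|---|---|---|
| $p/(\kappa h)$ | $\kappa\varepsilon^{2p}$ | $\varepsilon^2+\kappa(3\varepsilon)^{2p}$ |
| $1$ | $\kappa\varepsilon^{2p+1}$ | $\varepsilon+\kappa(3\varepsilon)^{2p+1}$ |

Theorems 1–3 impose no condition relating $\kappa$, $h$ and $p$.

**Theorem 1 (uniform stability).** *For admissible $\tau$, problem (1.4) has a unique solution, and*

$$
\|u_h\|+\|q_h\|\lesssim S\|f\|+S^{1/2}\|g\|_\Gamma,\qquad 
S=\min\Big\{1+\eta^2,\ \frac{C^p}{1+\min\{\sigma,\kappa\}}\Big\}.
$$

*In particular, $\|u_h\|+\|q_h\|\lesssim_p\|f\|+\|g\|_\Gamma$ for all $\kappa$ and $h$.*

For the error estimates, let $\|v\|_{1,\kappa}=\|v\|+\kappa^{-1}\|\nabla v\|$ and

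$$
\|g\|_*=\inf\{\kappa^{1/2}\|G\|_{1,\kappa}:G\in H^1(\Omega)^d,\ G\cdot n=g\}.
$$

The trace inequality, the usual $\kappa$-weighted extension from $\Gamma$, and Lemma 3.1 below give

$$\|g\|_\Gamma\lesssim\|g\|_*\lesssim\|g\|_\Gamma+\kappa^{-1/2}\|g\|_{H^{1/2}(\Gamma)}.$$

Finiteness of $\|g\|_*$ is necessary for the regularity $u\in H^2(\Omega)$, which is also used in [5].

**Theorem 2 (general data, explicit in $p$).** *Let $M=\|f\|+\|g\|_*$. For every $\tau>0$,*

$$
\|u-u_h\|\lesssim\eta^2M,\qquad \|q-q_h\|\lesssim\big(\eta^2+(t\ell)^{1/2}\eta\big)M,
$$

$$
\|u-\hat u_h\|_{\partial\mathcal T_h}\lesssim\big(\tau^{-1/2}\eta+ph^{-1/2}\eta^2\big)M .
$$

For $\tau=1/\varepsilon$ we always have $\eta^2\le4\kappa\varepsilon^2$, which recovers the rates of [5]. If also $\varepsilon\le1/5$ and $p\ge1+\ln\kappa$, then $\kappa(3\varepsilon)^{2p-2}\le1$. In that case

$$
S\lesssim1,\qquad \|u-u_h\|\lesssim\varepsilon^2M,\qquad\|q-q_h\|\lesssim(\varepsilon^2+\kappa^{-1/2}\varepsilon)M .
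$$

The bound for $u$ gains a full factor $\kappa$ over [5]. A fixed accuracy is thus reached with $O(\kappa^d)$ unknowns on quasi-uniform meshes.

Next let $\delta(x)=\operatorname{dist}(x,\Gamma)$ and

$$
\omega=1+\kappa^{1/2}(1+\kappa\delta)^{-3},\qquad \mathcal N(u)=\sum_{j=p+1}^{p+2}\kappa^{-j}\|\omega\nabla^ju\|.
$$

Since $\|\omega\|\lesssim1$, we have $\mathcal N(u)\lesssim_p1$ whenever $|\nabla^ju|\lesssim_p\kappa^j$ for these two values of $j$.

**Theorem 3 (smooth solutions).** *For admissible $\tau$ and $u\in H^{p+2}(\Omega)$,*

$$
\|u-u_h\|\lesssim_p(\varepsilon^{p+1}+\sigma)\,\mathcal N(u),\qquad\|q-q_h\|\lesssim_p(t\varepsilon^{p+1}+\sigma)\,\mathcal N(u).
$$

**Theorem 4 (sharpness on every mesh).** *There is $\kappa_1\lesssim_p1$ such that the following hold for $\kappa\ge\kappa_1$, $\kappa h\le1$ and admissible $\tau$.*

*(a) The operator $\mathcal S_h:f\mapsto u_h$, with $g=0$, satisfies $\|\mathcal S_h\|_{L^2\to L^2}\asymp_p(1+\sigma)^{-1}$.*

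*(b) For every plane wave $u=\exp(i\kappa\theta\cdot x)$ with $|\theta|=1$,*

$$
\min\{1,\varepsilon^{p+1}+\sigma\}\lesssim_p\|u-u_h\|+\|q-q_h\|\lesssim_p\min\{1,t\varepsilon^{p+1}+\sigma\}.
$$

For $\tau=1$, the error in (b) therefore has exactly the order

$$\min\{1,\ (\kappa h)^{p+1}+\kappa(\kappa h)^{2p+1}\}.$$

For the scheme of [5], it has exactly the order $\min\{1,\kappa(\kappa h)^{2p}\}$ when $\kappa(\kappa h)^p\ge1$. Dispersion analysis gives such orders on uniform grids (see [1] for the upwind scheme), whereas Theorem 4 needs no mesh structure. To our knowledge, the uniform stability, the high-order error bounds without a resolution condition, and the lower bounds are all new.

The proofs rest on two ingredients. The first is a frequency splitting on convex polyhedra (Proposition 3.2). Such splittings originate with Melenk and Sauter [17], and applying the cutoff to the solution follows [14]. We apply it to the *zero extension* of the solution.

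The second is a lower bound for the numerical dissipation (Lemma 5.1). It yields stability when $\sigma\gtrsim1$, while the duality argument of [5], combined with the splitting, yields stability when $\sigma\lesssim1$. Wu [19] combined dissipation and duality in a similar spirit for linear continuous interior penalty elements.

We do not know whether the factor $C^p$ in Theorem 1, convexity, or quasi-uniformity can be removed.

We will use the following immediate consequences of admissibility:

$$
\begin{aligned}
\varepsilon\le1:&\quad t\lesssim\tau\lesssim\varepsilon^{-1},\quad \gamma\le t\gamma\lesssim\varepsilon,\quad\sigma\lesssim\kappa\varepsilon^{2p};\\
\varepsilon\ge1:&\quad t\lesssim\varepsilon,\quad\sigma\ge\kappa .
\end{aligned}\tag{1.5}
$$

## 2. Polynomial estimates

Let $\Pi_m$ be the elementwise $L^2$ projection onto $\mathcal P_m$, and write $\Pi=\Pi_p$. Let $P$ be the facewise $L^2$ projection onto $\mathcal P_p$. We set $|v|_{j,T}=\|\nabla^jv\|_T$, using the Euclidean norm of the full derivative tensor. The standard $hp$ estimates [3, 18] are

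$$
\|v-\Pi v\|_T\lesssim\ell^s|v|_{s,T}\quad(s=1,2),\qquad\|v-\Pi_{p-1}v\|_T\lesssim\ell|v|_{1,T}, \tag{2.1}
$$

$$
\|z\|_{\partial T}\lesssim ph^{-1/2}\|z\|_T\qquad(z\in\mathcal P_p). \tag{2.2}
$$

**Lemma 2.1.** *For $m\ge1$, $s\in\{1,2\}$, $z\in\mathcal P_p$ and $0\le j\le p$,*

$$\|v-\Pi_{m-1}v\|_T\lesssim(\mathrm eh/m)^m|v|_{m,T},\tag{2.3}$$

$$\|v-\Pi v\|_{\partial T}^2\lesssim\ell^{2s-1}|v|_{s,T}^2,\qquad \|v-\Pi v\|_{\partial T}^2\lesssim(\mathrm e\ell)^{2p+1}|v|_{p+1,T}^2,\tag{2.4}$$

$$|z|_{j,T}\le C^p\ell^{-j}\|z\|_T.\tag{2.5}$$

*For Lipschitz $\varphi$,*

$$\|\varphi z-\Pi(\varphi z)\|_{\partial T}\lesssim_p h^{1/2}\|\nabla\varphi\|_{L^\infty(T)}\|z\|_T.\tag{2.6}$$

*Proof.* Average the Taylor polynomials of degree $m-1$ over their centres $y\in T$. The remainder at $x$ is at most

$$
\frac{h^m}{(m-1)!}\int_0^1\lambda^{m-1}\frac1{|T|}\int_T|\nabla^mv((1-\lambda)x+\lambda y)|\,dy\,d\lambda .
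$$

Apply the Minkowski and Cauchy–Schwarz inequalities. Then change variables in $x$ for $\lambda\le1/2$, and in $y$ for $\lambda\ge1/2$. The $L^2(T)$ norm is at most $2^{d/2}h^m|v|_{m,T}/m!$, which proves (2.3).

For (2.4) we use the orthogonality idea of [5]. Let $x_T$ and $r_T$ be the incentre and inradius of $T$, and let $w=v-\Pi v$. The divergence theorem gives

$$
r_T\|w\|_{\partial T}^2=d\|w\|_T^2+2\operatorname{Re}((x-x_T)\cdot\nabla w,w)_T .
$$

Since $w\perp\mathcal P_p$, we may replace $\nabla w$ by $\nabla v-\Pi_{p-1}\nabla v$. Hence

$$
\|w\|_{\partial T}^2\lesssim h^{-1}\|w\|_T^2+\|w\|_T\|\nabla v-\Pi_{p-1}\nabla v\|_T .
$$

Now (2.4) follows from (2.1) and (2.3).

For (2.5), scale to $h=1$ and centre a cube of side $\asymp1$, contained in $T$, at the origin. Expansion in tensor Legendre polynomials on this cube shows that the absolute values of the monomial coefficients of $z$ sum to at most $C^p\|z\|_T$. A derivative of order $j$ multiplies each coefficient by at most $p^j$.

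For (2.6), apply (2.4) with $s=1$ to $(\varphi-\varphi(x_T))z$ and use (2.5). ∎

## 3. A frequency splitting on convex polyhedra

The weight $\omega$ is defined on all of $\mathbb R^d$ and satisfies

$$
1\le\omega\le2\kappa^{1/2},\qquad|\nabla\omega|\le3\kappa\omega,\qquad\omega(x)\le(1+\kappa|x-y|)^3\omega(y). \tag{3.1}
$$

We use the following property of convex domains ([13, §I.3], [2, Theorem 2.17]). If $v$, $\operatorname{div}v$ and $\operatorname{curl}v$ belong to $L^2(\Omega)$, and $v\cdot n=0$ on $\Gamma$, then $v\in H^1(\Omega)^d$ and

$$
\|\nabla v\|\lesssim\|v\|+\|\operatorname{div}v\|+\|\operatorname{curl}v\|. \tag{3.2}
$$

**Lemma 3.1.** *There is a bounded vector field $\nu$ on $\overline\Omega$, smooth away from the vertices, such that $\nu\cdot n=1$ on $\Gamma$ and $\|\nu v\|_{1,\kappa}\lesssim\|v\|_{1,\kappa}$ for all $v\in H^1(\Omega)$.*

*Proof.* Near a point lying on at most two faces, the relevant normals are linearly independent, so a constant field works. Near a vertex $x_0$ in three dimensions, combine such constant fields using a smooth partition of unity in the variable $(x-x_0)/|x-x_0|$. This gives $|\nabla\nu|\lesssim|x-x_0|^{-1}$, and Hardy's inequality gives $\||x-x_0|^{-1}v\|\lesssim\|v\|_{H^1(\Omega)}$. Patch the local fields with a partition of unity. ∎

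**Proposition 3.2.** *Let $M_\omega=\|f/\omega\|+\|g\|_*$. The solution of (1.1) splits in $\Omega$ as $u=u_L+u_H$, where $u_L\in L^2(\mathbb R^d)$ has Fourier support in $\{|\xi|\le1.1\kappa\}$, and*

$$
\|u_L\|_{\mathbb R^d}+\|u\|_\Gamma\lesssim M_\omega,\qquad\sum_{j=0}^2\kappa^{-j}\|\omega^{-1}\nabla^ju_H\|\lesssim\kappa^{-1}M_\omega .
$$

*Proof.* Let $u^0$ and $f^0$ be the zero extensions of $u$ and $f$. Choose a smooth $\chi:\mathbb R^d\to[0,1]$, supported in $\{|\xi|\le1.1\}$ and equal to $1$ near the closed unit ball. For a symbol $k$, let $k(D/\kappa)$ denote the Fourier multiplier with symbol $k(\xi/\kappa)$. Set

$$
u_L=\chi(D/\kappa)u^0,\qquad u_H=u^0-u_L,\qquad K=\|f/\omega\|+\|u\|_\Gamma+\|g\|_\Gamma .
$$

Let $\Gamma_j$ be the faces of $\Omega$. Let $s_j$ be the signed distance to the hyperplane containing $\Gamma_j$, taken negative in $\Omega$. By convexity, $\delta=\min_j|s_j|$ in $\Omega$, and $u^0=0$ where $s_j>0$. Green's formula gives

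$$
(-\Delta-\kappa^2)u^0=\mathcal F:=i\kappa f^0+\sum_j\mathcal F_j,\qquad \mathcal F_j(v)=\int_{\Gamma_j}(v\,\partial_nu-u\,\partial_nv).
$$

With $k_H(\xi)=(1-\chi(\xi))/(|\xi|^2-1)$, we therefore have

$$
u_H=\kappa^{-2}k_H(D/\kappa)\mathcal F,\qquad(-\kappa^{-2}\Delta-1)u_L=R:=\kappa^{-2}\chi(D/\kappa)\mathcal F. \tag{3.3}
$$

*Step 1: $L^2$ bounds.* We claim that

$$
\kappa^{1/2}\|v\|_{\mathbb R^d}+\kappa\|v/\omega\|\lesssim K\qquad\text{for }v\in\{u_H,R\}. \tag{3.4}
$$

Both symbols $k\in\{k_H,\chi\}$ satisfy $|\partial^\alpha k(\xi)|\le C_\alpha(1+|\xi|)^{-2}$ for all $\alpha$. Since $d\le3$, all their derivatives lie in $L^2$. Thus the inverse Fourier transform satisfies $(1+|x|)^3\check k\in L^1$. By Young's convolution inequality and (3.1),

$$\|\omega^{-1}k(D/\kappa)f^0\|_{\mathbb R^d}\lesssim\|f/\omega\|.$$

As $\omega\le2\kappa^{1/2}$, the contribution of $i\kappa f^0$ satisfies (3.4).

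In orthonormal coordinates $(x',s_j)$, the Fourier transform of $\mathcal F_j$ has the form $\hat a(\xi')+i\xi_d\hat b(\xi')$. Since $\partial_nu=i\kappa(g-u)$, we have $\|\hat a\|_{L^2}+\kappa\|\hat b\|_{L^2}\lesssim\kappa K$. For $0\le N\le3$, Plancherel's theorem gives

$$
\big\|(\kappa s_j)^N\kappa^{-2}k(D/\kappa)\mathcal F_j\big\|_{\mathbb R^d}^2\lesssim\kappa^{-4}\iint\frac{|\hat a|^2+\kappa^2|\hat b|^2}{(1+|\xi_d|/\kappa)^2}\,d\xi_d\,d\xi'\lesssim\kappa^{-1}K^2 .
$$

In $\Omega$ we have $\omega^{-1}\le\kappa^{-1/2}(1+\kappa|s_j|)^3$, so (3.4) follows.

*Step 2: $u_L$ is small near $\Gamma$.* Fix $j$. Let $y(z)$ and $\varrho(z)$ be the Fourier transforms in $x'$ of $u_L$ and $R$, at frequency $\xi'$ and height $s_j=z/\kappa$. They vanish for $|\xi'|>1.1\kappa$. For almost every other $\xi'$, we have $y\in H^2(\mathbb R)$ and

$$
y''=\alpha y-\varrho,\qquad \alpha=|\xi'|^2/\kappa^2-1\in[-1,1].
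$$

Put $A(\xi')=\|y\|_{L^2(0,1)}+\|\varrho\|_{L^2(\mathbb R)}$. Because $u_L=-u_H$ where $s_j>0$, estimate (3.4) gives $\int A^2\,d\xi'\lesssim K^2$.

The differential equation implies $\|y\|_{H^2(0,1)}\lesssim A$, and hence $|y(0)|+|y'(0)|\lesssim A$. Moreover,

$$|y(z)|\lesssim(1+|z|)^{3/2}A\qquad(z\in\mathbb R).$$

If $\alpha z^2\le1$, this follows by variation of constants from $0$. If $\alpha z^2>1$, then $y=(2\sqrt\alpha)^{-1}\mathrm e^{-\sqrt\alpha|\cdot|}*\varrho$, so $|y(z)|\le\alpha^{-3/4}A\le|z|^{3/2}A$.

Using the equation again gives $\|y\|_{H^2(-1,0)}\lesssim A$. Integrating in $\xi'$ and summing over $j$, we obtain

$$
\|(1+\kappa\delta)^{-3}u_L\|+\sum_{m=0}^2\kappa^{-m}\|\nabla^mu_L\|_{\Omega\cap\{\delta<1/\kappa\}}\lesssim\kappa^{-1/2}K. \tag{3.5}
$$

Together with (3.4), this yields

$$\|\omega u\|\lesssim\|u\|+K. \tag{3.6}$$

*Step 3: $\|u\|+K\lesssim M_\omega$.* The weak formulation gives

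$$\|u\|_\Gamma^2=\operatorname{Re}\big((f,u)+\langle g,u\rangle_\Gamma\big).$$

For $g=0$, this identity, (1.2) and (3.6) give $\|\omega u\|\lesssim\|f\|$. Two solutions with $g=0$ satisfy $\int u_1f_2=\int u_2f_1$. By duality, $\|u\|\lesssim\|f/\omega\|$ when $g=0$.

Linearity and (1.2) now give $\|u\|\lesssim M_\omega$ for general $g$. By (3.6),

$$
\|u\|_\Gamma^2\le\|f/\omega\|\|\omega u\|+\|g\|_\Gamma\|u\|_\Gamma\lesssim M_\omega(M_\omega+\|u\|_\Gamma).
$$

Thus $K\lesssim M_\omega$. Since $\|u_L\|_{\mathbb R^d}\le\|u\|$, the first assertion follows.

*Step 4: derivatives of $u_H$.* In $\Omega$, let $q_L=i\nabla u_L/\kappa$ and $q_H=i\nabla u_H/\kappa$. By (3.3), $-\kappa^{-2}\Delta u_H=u_H+i\kappa^{-1}f-R$ in $\Omega$. Therefore

$$
\kappa\|u_H/\omega\|+\|\omega^{-1}\operatorname{div}q_H\|\lesssim M_\omega,\qquad\operatorname{curl}q_H=0. \tag{3.7}
$$

Choose $G$ with $G\cdot n=g$ and $\|G\|_{1,\kappa}\lesssim\kappa^{-1/2}M_\omega$. Put

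$$G'=(1-\kappa\delta)_+\,(\nu u_L-q_L-G).$$

The boundary condition becomes $(q_H-G')\cdot n=u_H$. On the support of $G'$ we have $\omega\asymp\kappa^{1/2}$. Hence (3.5) and Lemma 3.1 give

$$\|G'/\omega\|_{1,\kappa}\lesssim\kappa^{-1}M_\omega. \tag{3.8}$$

By Green's formula,

$$
(q_H-G',\nabla(\omega^{-2}u_H))+(\operatorname{div}(q_H-G'),\omega^{-2}u_H)=\|u_H/\omega\|_\Gamma^2 .
$$

Take imaginary parts and use $\nabla u_H=-i\kappa q_H$, (3.1), (3.7) and (3.8). This gives

$$\kappa\|q_H/\omega\|^2\lesssim M_\omega\|q_H/\omega\|+\kappa^{-1}M_\omega^2 .$$

Consequently $\|q_H/\omega\|+\|u_H/\omega\|_{1,\kappa}\lesssim\kappa^{-1}M_\omega$.

Finally, the field $v=(q_H-G'-\nu u_H)/\omega$ has zero normal trace, and

$$\kappa\|v\|+\|\operatorname{div}v\|+\|\operatorname{curl}v\|\lesssim M_\omega.$$

By (3.2), $\|\nabla v\|\lesssim M_\omega$. It follows that $\|\omega^{-1}\nabla q_H\|\lesssim M_\omega$, which completes the proof. ∎

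## 4. Basic identities and estimates

For $V=(w,r,\mu)\in X$, let $\Pi V=(\Pi w,\Pi r,P\mu)$ and $V^\dagger=(w,-r,\mu)$. Define

$$
D_T(V)^2=\tau\|w-\mu\|_{\partial T}^2,\qquad E_T(V)^2=\tau\|w-\Pi w\|_{\partial T}^2+\tau^{-1}\|r-\Pi r\|_{\partial T}^2 .
$$

Set $D^2=\sum_TD_T^2$, $E^2=\sum_TE_T^2$ and $\omega_T=\max_T\omega$.

### 4.1 Approximation

For a triple of the form $V=(v,i\nabla v/\kappa,v)$, estimate (2.4) gives

$$
E_T(V)^2\lesssim\gamma\kappa^{-3}|v|_{2,T}^2,\qquad E_T(V)^2\lesssim t(\mathrm e\ell)^{2p+1}\big(|v|_{p+1,T}^2+\kappa^{-2}|v|_{p+2,T}^2\big). \tag{4.1}
$$

Let $U$, $U_L$, $U_H$ be the triples of this form associated with $u$, $u_L$, $u_H$. We have $\|\nabla^ju_L\|\le(1.1\kappa)^j\|u_L\|_{\mathbb R^d}$ and $1.1\,\mathrm e<3$. Thus Proposition 3.2 yields

$$
E(U_L)^2\lesssim\min\{\kappa\gamma,9^p\sigma\}M_\omega^2,\qquad\sum_T\omega_T^{-2}E_T(U_H)^2\lesssim\frac\gamma\kappa M_\omega^2 . \tag{4.2}
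$$

Since $1\le\omega^2\le4\kappa$, it follows that

$$E(U)\lesssim\eta M. \tag{4.3}$$

### 4.2 Energy identities

Integrating by parts in (1.3) gives

$$
\begin{aligned}
B((u,q,\hat u),V)={}&(i\kappa q+\nabla u,r)+(i\kappa u+\operatorname{div}q,w)\\
&+\langle u-\hat u,\tau(w-\mu)-r\cdot n\rangle-\langle q\cdot n,\mu\rangle+\langle\hat u,\mu\rangle_\Gamma .
\end{aligned}\tag{4.4}
$$

For real Lipschitz $\varphi$, Green's formula reads

$$(\operatorname{div}r,\varphi w)+(r,\varphi\nabla w)-\langle r\cdot n,\varphi w\rangle=-(r\cdot\nabla\varphi,w).$$

Inserting this in (4.4), we obtain

$$\operatorname{Re}B(V,\varphi V)=\tau\langle\varphi(w-\mu),w-\mu\rangle+\langle\varphi\mu,\mu\rangle_\Gamma-\operatorname{Re}(r\cdot\nabla\varphi,w), \tag{4.5}$$

$$\operatorname{Im}B(V,\varphi V^\dagger)=\kappa(\varphi w,w)-\kappa(\varphi r,r)-\operatorname{Im}(r\cdot\nabla\varphi,w). \tag{4.6}$$

Suppose the first argument in (4.4) is discrete and the second is $V-\Pi V$. Then the volume terms and all terms containing $\mu-P\mu$ vanish. Hence

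$$
|B(W,V-\Pi V)|\lesssim\sum_TD_T(W)E_T(V)\qquad(W\in X_h,\ V\in X). \tag{4.7}
$$

In particular, by (1.4),

$$
|B(U_h,V)|\lesssim\|f\|\|w\|+\|g\|_\Gamma\|\mu\|_\Gamma+D(U_h)E(V)\qquad(V\in X). \tag{4.8}
$$

### 4.3 The adjoint problem

Given $\psi\in L^2(\Omega)$, let $(u',q')$ solve (1.1) with data $(\overline\psi,0)$. Set $Z_\psi=(\overline{u'},-\overline{q'},\overline{u'})$, which lies in $X$ by Proposition 3.2. Substitution in (1.3) shows that

$$
B(V,Z_\psi)=(w,\psi)\quad\text{for all }V\in X,\qquad D(Z_\psi)=0. \tag{4.9}
$$

Conjugation and sign changes do not affect $E_T$. So (4.2) and (4.3) apply to $Z_\psi$, with $M_\omega=\|\psi/\omega\|$ and $M=\|\psi\|$.

## 5. Proof of Theorem 1

The next lemma quantifies the fact that no nonzero polynomial solves the homogeneous Helmholtz equation. Put $\sigma_*=\min\{\sigma,\kappa\}$. Let $v_h=u_h$ if $p$ is odd, and $v_h=q_h$ if $p$ is even.

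**Lemma 5.1.** *For admissible $\tau$, every solution of (1.4) satisfies, on each element,*

$$
\|v_h\|_T\le C^p\big(\sigma_*^{-1/2}D_T(U_h)+\sigma_*^{-1}\|f\|_T\big).
$$

*Proof.* On $T$, let $\mathcal A(w,r)=(\operatorname{div}r,\nabla w)$ and $(\rho_u,\rho_q)=(i\kappa+\mathcal A)(u_h,q_h)$. Write $D_T=D_T(U_h)$. Test (1.4), in the form (4.4), with polynomials supported on $T$ and with $\mu=0$. By (2.2),

$$
\|\rho_q\|_T\lesssim p(h\tau)^{-1/2}D_T,\qquad\|\rho_u\|_T\lesssim\|f\|_T+p(\tau/h)^{1/2}D_T .
$$

Since $\mathcal A^{p+1}=0$ on polynomials of degree $p$,

$$
(u_h,q_h)=\sum_{j=0}^p(i\kappa)^{-j-1}(-\mathcal A)^j(\rho_u,\rho_q). \tag{5.1}
$$

By (2.5), the operator in the $j$th term has $L^2(T)$ norm at most $C^p\kappa^{-1}\varepsilon^{-j}$.

Suppose $\varepsilon\le1$. The operator $\mathcal A$ interchanges the scalar and vector components. By the choice of $v_h$, the corresponding component of the term $j=p$ therefore involves only $\rho_q$. Using $\tau\varepsilon\lesssim1$, we get

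$$
\begin{aligned}
\|v_h\|_T&\le C^p\kappa^{-1}\varepsilon^{-p}\big(\|\rho_q\|_T+\varepsilon\|\rho_u\|_T\big)\\
&\le C^p\kappa^{-1}\varepsilon^{-p}\big((h\tau)^{-1/2}D_T+\|f\|_T\big).
\end{aligned}
$$

By (1.5), $\kappa^2\varepsilon^{2p}h\tau=p\tau\kappa\varepsilon^{2p+1}\gtrsim\sigma$ and $\kappa\varepsilon^p\gtrsim\sigma$. This proves the lemma in this case.

If $\varepsilon\ge1$, then (5.1) gives

$$\|v_h\|_T\le C^p\kappa^{-1}\big((t/h)^{1/2}D_T+\|f\|_T\big).$$

Here $t/h\lesssim\kappa=\sigma_*$ by (1.5). ∎

*Proof of Theorem 1.* Let $U_h$ be any solution of (1.4). Identities (4.5) and (4.6) with $\varphi=1$, together with Young's inequality, give

$$
D(U_h)^2+\|\hat u_h\|_\Gamma^2+\kappa\big|\|u_h\|^2-\|q_h\|^2\big|\lesssim J:=\|f\|\|u_h\|+\|g\|_\Gamma^2. \tag{5.2}
$$

Take $V=Z_\psi$ with $\psi=u_h$ in (4.8). By (4.9), (1.2), Proposition 3.2 and (4.3),

$$\|u_h\|\lesssim\|f\|+\|g\|_\Gamma+\eta J^{1/2}.$$

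Young's inequality and (5.2) now yield, for every $\tau>0$,

$$
\|u_h\|+\|q_h\|\lesssim(1+\eta^2)\|f\|+(1+\eta)\|g\|_\Gamma. \tag{5.3}
$$

For zero data, (5.2) and (5.3) force $U_h=0$. Thus the square system (1.4) is uniquely solvable.

It remains to prove the estimate with the second entry in the definition of $S$. If $\sigma_*<1$, then $\sigma<1$ and $\varepsilon<1$. Hence $\eta^2\lesssim9^p$, and (5.3) suffices.

If $\sigma_*\ge1$, then Lemma 5.1, (5.2) and $\sigma_*\le\kappa$ give

$$
\|u_h\|^2+\|q_h\|^2\le2\|v_h\|^2+C\kappa^{-1}J\le C^p\big(\sigma_*^{-1}J+\sigma_*^{-2}\|f\|^2\big).
$$

By Young's inequality,

$$\|u_h\|+\|q_h\|\le C^p\big(\sigma_*^{-1}\|f\|+\sigma_*^{-1/2}\|g\|_\Gamma\big).\qquad∎$$

## 6. Upper bounds for the error

Let $e_h=(e_u,e_q,\hat e)=\Pi U-U_h$. By (4.4), the exact triple $U$ satisfies (1.4). Inserting $U-\Pi U$ in (1.3) therefore gives

$$
B(e_h,V)=-\langle\beta,w-\mu\rangle\qquad(V\in X_h), \tag{6.1}
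$$

where, on each $\partial T$,

$$\beta=P\big((q-\Pi q)\cdot n+\tau(u-\Pi u)\big),\qquad\|\beta\|_{\partial T}\lesssim\tau^{1/2}E_T(U).$$

For $V\in X$ we have $\langle\beta,\Pi w-P\mu\rangle=\langle\beta,w-\mu\rangle-\langle\beta,w-\Pi w\rangle$. With (4.7), this gives

$$
|B(e_h,V)|\lesssim\sum_T\Big(E_T(U)D_T(V)+\big(E_T(U)+D_T(e_h)\big)E_T(V)\Big). \tag{6.2}
$$

**Lemma 6.1.** *For every $\tau>0$,*

$$
D(e_h)+D(U_h)\lesssim E(U),\qquad\|e_u\|\lesssim\eta E(U),\qquad\|e_q\|\lesssim\|e_u\|+(t\ell)^{1/2}E(U).
$$

*Proof.* By (4.5) and (6.1), $D(e_h)^2\lesssim E(U)D(e_h)$. Also $D(\Pi U)\le E(U)$, because $\Pi u-Pu=P(\Pi u-u)$ on $\partial T$. This proves the first bound. For the second, take $V=Z_\psi$ with $\psi=e_u$ in (6.2), and use (4.9) and (4.3).

For the third bound we use the correction underlying the HDG projection of [6], tracking the dependence on $p$. Let $\mathcal P^\perp$ be the orthogonal complement of $\mathcal P_{p-1}(T)$ in $\mathcal P_p(T)$. Let $F$ be a face of $T$ with opposite vertex $x_F$ and height $h_F$. For $v\in\mathcal P^\perp$, we have $(x-x_F)\cdot\nabla v-pv\in\mathcal P_{p-1}$. Integrating $\operatorname{div}((x-x_F)|v|^2)$ thus gives

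$$h_F\|v\|_F^2=(2p+d)\|v\|_T^2 .$$

For $y\in\mathcal P^\perp$ and $z\in(\mathcal P^\perp)^d$, we also have

$$\langle z\cdot n,y\rangle_{\partial T}=(\operatorname{div}z,y)_T+(z,\nabla y)_T=0.$$

Apply the first identity to $y$ and to each $z\cdot n_F$. By shape regularity,

$$
\|z\|_T^2+\tau^2\|y\|_T^2\lesssim\ell\,\|z\cdot n+\tau y\|_{\partial T}^2 .
$$

So the map $(y,z)\mapsto z\cdot n+\tau y$ into $\prod_F\mathcal P_p(F)$ is injective. Since $\dim\mathcal P^\perp=\dim\mathcal P_p(F)$, it is bijective. On each element choose $(y,z)$ with $z\cdot n+\tau y=\beta$. Then

$$\|y\|+\|z\|\lesssim(t\ell)^{1/2}E(U).$$

By (1.3) and (6.1), the triple $e'=e_h+(y,z,0)$ satisfies $B(e',V)=i\kappa(y,w)+i\kappa(z,r)$ for all $V\in X_h$. Identity (4.6) with $\varphi=1$ gives

$$\|e_q'\|^2\le\|e_u'\|^2+\|y\|\|e_u'\|+\|z\|\|e_q'\|,$$

and the third bound follows. ∎

*Proof of Theorem 2.* By Proposition 3.2, (2.1) and (2.3),

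$$
\|u-\Pi u\|\lesssim\varepsilon^2M,\qquad\|q-\Pi q\|\lesssim\big(\kappa^{-1/2}\varepsilon+\min\{\varepsilon,(3\varepsilon)^{p+1}\}\big)M .
$$

We have $\gamma\ge2\varepsilon^2$, $t\ell\gamma\ge\varepsilon^2/\kappa$ and $t\ell\sigma\ge\varepsilon^{2p+2}$. Thus the two right-hand sides are $\lesssim\eta^2M$ and $\lesssim(t\ell)^{1/2}\eta M$, respectively. Lemma 6.1 and (4.3) give the first two assertions. The third follows from (2.2), Lemma 6.1 and the decomposition

$$u-\hat u_h=(u-\Pi u)+e_u+(u_h-\hat u_h).\qquad∎$$

*Proof of Theorem 3.* From now on, all constants may depend on $p$. By (2.3) and (4.1),

$$\|u-\Pi u\|+\|q-\Pi q\|\lesssim\varepsilon^{p+1}\mathcal N(u),\qquad E(U)\lesssim\sigma^{1/2}\mathcal N(u).$$

Since $(t\ell\sigma)^{1/2}=t\varepsilon^{p+1}$, Lemma 6.1 reduces the theorem to

$$\|e_u\|\lesssim(\varepsilon^{p+1}+\sigma)\,\mathcal N(u). \tag{6.3}$$

Let $\varepsilon_0\in(0,1]$ be a small constant, fixed below. If $\varepsilon\ge\varepsilon_0$, then $\gamma\lesssim\sigma$. Hence $\eta^2\lesssim\sigma$, and Lemma 6.1 gives (6.3).

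Now let $\varepsilon\le\varepsilon_0$. By (3.1), $\omega\asymp\omega_T$ on $T$. Put

$$
D_\omega^2=\sum_T\omega_T^2D_T(e_h)^2,\qquad E_\omega^2=\sum_T\omega_T^2E_T(U)^2,
$$

$$
a=\kappa^{1/2}\|\omega e_u\|,\qquad b=\kappa^{1/2}\|\omega e_q\|.
$$

By (4.1), $E_\omega\lesssim\sigma^{1/2}\mathcal N(u)$.

Take $\varphi=\omega^2$, so that $|\nabla\varphi|\le6\kappa\varphi$. For $V=\varphi e_h$ or $V=\varphi e_h^\dagger$, estimates (2.6) and (1.5) give

$$
D_T(V)\le\omega_T^2D_T(e_h),\qquad E_T(V)\lesssim\kappa^{1/2}\omega_T^2\big(\|e_u\|_T+\varepsilon^{1/2}\|e_q\|_T\big).
$$

Combining (4.5), (4.6) and (6.2), we obtain

$$
D_\omega^2+b^2\lesssim a^2+ab+E_\omega D_\omega+(E_\omega+D_\omega)(a+\varepsilon^{1/2}b).
$$

For small $\varepsilon_0$, Young's inequality yields

$$D_\omega\lesssim E_\omega+\kappa^{1/2}\|\omega e_u\|. \tag{6.4}$$

Next take $V=Z_\psi$ with $\psi=\omega^2e_u$ in (6.2). The left-hand side is $\|\omega e_u\|^2$, and (4.2) applies to $Z_\psi$ with $M_\omega=\|\omega e_u\|$. Estimate the low-frequency part of $Z_\psi$ without weights and the high-frequency part with weights. Using Lemma 6.1 and then (6.4), we get

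$$
\begin{aligned}
\|\omega e_u\|&\lesssim\sigma^{1/2}E(U)+(\gamma/\kappa)^{1/2}(E_\omega+D_\omega)\\
&\lesssim\big(\sigma+(\gamma\sigma/\kappa)^{1/2}\big)\mathcal N(u)+\gamma^{1/2}\|\omega e_u\|.
\end{aligned}
$$

By (1.5), $\gamma\lesssim\varepsilon_0$, so the last term can be absorbed when $\varepsilon_0$ is small. Also $\gamma\sigma/\kappa=t\gamma\varepsilon^{2p+1}\lesssim\varepsilon^{2p+2}$. This proves (6.3). ∎

## 7. Proof of Theorem 4

Constants may again depend on $p$. Since $\kappa h\le1$, (1.5) gives $\sigma\lesssim\kappa$, $\sigma_*\asymp\sigma$ and $th\lesssim\kappa^{-1}$. The upper bounds follow from Theorems 1 and 3.

For the lower bounds, fix a closed ball $O\subset\Omega$. Choose $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le1$ and $\varphi=1$ near $O$. If $\kappa_1$ is large, then $\varphi=1$ on every element meeting $O$.

### Part (a)

Let $s=\|\mathcal S_h\|$ and $u=\varphi\exp(i\kappa\theta\cdot x)$ with $|\theta|=1$. This function solves (1.1) with $\|f\|\lesssim1$ and $g=0$. By (4.1), $E(U)\lesssim\sigma^{1/2}$. On each element meeting $O$, the mean of $u$ has modulus at least $\cos1$. Hence $\|\Pi u\|\gtrsim1$.

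Let $Z_h\in X_h$, with first component $z_h$, solve $B(V,Z_h)=(w,e_u)$ for all $V\in X_h$. Then $z_h=\mathcal S_h^*e_u$, and (4.5) gives

$$D(Z_h)^2\le\operatorname{Re}(z_h,e_u)\le s\|e_u\|^2.$$

By (6.1), $\|e_u\|^2=B(e_h,Z_h)\lesssim E(U)D(Z_h)$. Hence $\|e_u\|\lesssim(\sigma s)^{1/2}$, and

$$1\lesssim\|\Pi u\|\le\|u_h\|+\|e_u\|\lesssim s+(\sigma s)^{1/2}.$$

This implies $s\gtrsim(1+\sigma)^{-1}$.

### Part (b)

Now $u=\exp(i\kappa\theta\cdot x)$, $q=-\theta u$ and $f=0$. Write $\mathcal E=\|u-u_h\|+\|q-q_h\|$.

The $(p+1)$st finite difference with step $ch\theta$ annihilates $\mathcal P_p$ and multiplies $u$ by $(\mathrm e^{ic\kappa h}-1)^{p+1}$. For a small constant $c>0$, each $T$ contains a ball of radius $\asymp h$ whose translates by up to $p+1$ steps stay in $T$. Taking $L^2$ norms on these balls and summing gives

$$\mathcal E\ge\|u-\Pi u\|\gtrsim\varepsilon^{p+1}.$$

It remains to show that $\mathcal E\gtrsim\sigma$ whenever $\mathcal E\le\frac12|O|^{1/2}$. Since $|u|=|q|=1$, we then have $\|v_h\|_O\ge\frac12|O|^{1/2}$. Sum the squared estimate of Lemma 5.1 over the elements meeting $O$, and apply (4.5):

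$$
\sigma\lesssim\tau\langle\varphi(u_h-\hat u_h),u_h-\hat u_h\rangle=\operatorname{Re}(q_h\cdot\nabla\varphi,u_h)+\operatorname{Re}B(U_h,\varphi U_h). \tag{7.1}
$$

The exact flux $q\bar u=-\theta$ is constant, so $(q\cdot\nabla\varphi,u)=0$. The first term on the right of (7.1) is therefore $O(\mathcal E)$.

For the second term, (4.8), Lemma 6.1 and (4.1) give

$$|B(U_h,\varphi U_h)|\lesssim\sigma^{1/2}\big(E(\varphi\Pi U)+E(\varphi e_h)\big).$$

By (2.3) and (2.5), $|\Pi v|_{j,T}\lesssim|v|_{j,T}$ for $j\le p$. Since $\nabla^{p+1}\Pi v=0$, the Leibniz rule gives

$$|\varphi\Pi u|_{p+1,T}+|\varphi\Pi q|_{p+1,T}\lesssim\kappa^p|T|^{1/2}.$$

Hence (2.4) yields $E(\varphi\Pi U)^2\lesssim th^{2p+1}\kappa^{2p}\lesssim\sigma\kappa^{-2}$. By (2.6),

$$E(\varphi e_h)\lesssim(th)^{1/2}(\|e_u\|+\|e_q\|)\lesssim\kappa^{-1/2}\mathcal E.$$

Inserting these bounds in (7.1), we obtain

$$\sigma\lesssim\mathcal E+\sigma/\kappa+(\sigma/\kappa)^{1/2}\mathcal E\lesssim\mathcal E+\sigma/\kappa .$$

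For large $\kappa_1$ the last term can be absorbed, so $\mathcal E\gtrsim\sigma$. ∎
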